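\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vv}{{\mathfrak v}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Or}{{\operatorname{O}}}
\newcommand{\ric}{{\operatorname{ric}}}
\newcommand{\Ric}{{\operatorname{Ric}}}
\newcommand{\scal}{{\operatorname{scal}}}
\newcommand{\Id}{{\operatorname{Id}}}
\newcommand{\Tr}{\operatorname{Tr}}
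\newcommand{\vol}{{\operatorname{vol}}}
\newcommand{\rcirc}{\mathring R}
\newcommand{\threestar}{({*}{*}{*})}

\begin{document}
\title[Inaudibility via warped products]{A short proof of the inaudibility of sixth order curvature invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias-Marco and Schueth proved that the Laplace spectrum of a closed Riemannian manifold determines the integral of none of the ten summands of the heat invariant~$a_3$, nor of two related curvature invariants. We give a short, self-contained proof in which one isospectral pair of metrics on $S^3\times T^5$ differs in all twelve integrals. Taking a warped product with a circle reduces the problem from order six to order four, where it is settled by computing one Ricci tensor. We also give short proofs of their accompanying theorems on nilmanifolds of Heisenberg type.
\end{abstract}

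\maketitle

\section{Introduction}
\noindent
Consider the Laplacian $\Delta_g=-\operatorname{div}\operatorname{grad}$ on functions of a closed Riemannian manifold $(M,g)$. Manifolds for which this operator has the same eigenvalues and multiplicities are \emph{isospectral}, and a quantity on which isospectral manifolds always agree is \emph{audible}. The dimension is audible, and so are the coefficients $a_q$ in the small time expansion of the heat trace. The first of these are (see~\cite{Gi})
\[
a_0=\vol(M,g),\qquad a_1=\tfrac16\textstyle\int_M\scal,\qquad
a_2=\tfrac1{360}\int_M\bigl(5\,\scal^2-2|\ric|^2+2|R|^2\bigr)
\]
and, by T.~Sakai~\cite{Sa},
\begin{equation}\label{eq:sakai}
\begin{split}
a_3=\tfrac1{45360}\textstyle\int_M\bigl(&-142|\nabla\scal|^2-26|\nabla\ric|^2-7|\nabla R|^2
+35\,\scal^3-42\,\scal|\ric|^2\\
&+42\,\scal|R|^2-36\Tr(\Ric^3)+20(*)-8(**)+24\hat R\bigr);
\end{split}
\end{equation}
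the notation is explained in Section~\ref{sec:prelims}.

D.~Schueth \cite{S1,S2} showed that the three summands of $a_2$ have inaudible integrals. T.~Arias-Marco and D.~Schueth~\cite{AS} then proved the same for the ten summands of~$a_3$ and for two further invariants, $\threestar$ and~$\rcirc$. Their proof draws on six isospectral constructions. Four of the invariants are handled by examples from \cite{GS}, \cite{GGSWW} and~\cite{S2}. The other eight are handled by three kinds of two-step nilmanifolds, by means of expansions in traces of the structure matrices. The longest step is the expansion of~$|\nabla R|^2$.

Our purpose is to give a simpler proof of this theorem. It yields a slightly stronger statement:

\smallskip
$\bullet$ There is a single pair of isospectral metrics on $S^3\times T^5$, joined by an isospectral path, which differ in all twelve integrals (Theorem~\ref{thm:main}).
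\smallskip

The idea is to lower the order. If $g$ and $g'$ are isospectral, so are $dt^2+f(t)^2g$ and $dt^2+f(t)^2g'$. When $f$ oscillates rapidly, the difference between their integrals of a sixth order invariant is dominated by the difference between the integrals of a \emph{fourth} order invariant of $g$ and~$g'$. By the audibility of~$a_2$, the latter can be read off from the Ricci tensors. Thus we never evaluate a sixth order invariant, or even the full curvature tensor, of $g$ or~$g'$. The only results quoted are the formulas for $a_0,a_1,a_2$ and the textbook curvature formulas for torus bundles and warped products.

Both ways of producing isospectral metrics are old. Warped products were used for this by N.~Ejiri~\cite{Ej}. Our metrics $g,g'$ are an instance of C.~Gordon's torus method~\cite{Go2}, as applied to products of spheres and tori in \cite{GGSWW,S2}. What we add is the reduction of the order, and an example which is easy to compute.

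Unlike most of the examples in~\cite{AS}, our pair is not locally homogeneous. That paper also contains finer theorems on nilmanifolds of Heisenberg type, the class in which Gordon~\cite{Go1} found the first closed isospectral manifolds with different local geometry. We reprove these by a separate short argument:

\smallskip
$\bullet$ Isospectral nilmanifolds of Heisenberg type with $r$-dimensional center agree in all curvature invariants of order less than~$2r$. For $r=3$, each of $|\nabla R|^2$, $\hat R$, $\rcirc$ decides whether they are locally isometric (Theorem~\ref{thm:heis}).

$\bullet$ In this class the curvature tensor determines the local geometry, whereas the curvature invariants up to a fixed order do not (Proposition~\ref{prop:curveq}).
\smallskip

Here the saving is that only $\hat R$ is computed. The result for $|\nabla R|^2$ then follows from the audibility of~$a_3$ itself.

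Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:example} constructs $g$ and~$g'$, and Section~\ref{sec:warp} proves the main theorem. Section~\ref{sec:heis}, on Heisenberg type, is independent of Sections \ref{sec:example} and~\ref{sec:warp}.

\section{Preliminaries}\label{sec:prelims}
\noindent
Components refer to orthonormal frames, repeated indices are summed, and the squared norm of a tensor is the sum of the squares of its components. As in~\cite{AS}, we put $R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$ and $R_{ijkl}=\<R(e_i,e_j)e_k,e_l\>$. Then $\ric_{ik}=R_{ijkj}$, and the unit sphere has curvature tensor
\[
G_{ijkl}:=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}.
\]
We write $\Ric$ for the Ricci operator. A \emph{curvature invariant of order $q$} is a linear combination of complete contractions of tensors $\nabla^{p_1}R\otimes\dots\otimes\nabla^{p_s}R$ with $\sum(p_i+2)=q$. The twelve sixth order invariants in question are
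\begin{equation}\label{eq:twelve}
\begin{gathered}
|\nabla\scal|^2,\quad|\nabla\ric|^2,\quad|\nabla R|^2,\quad
\threestar:=\nabla_i\ric_{jk}\nabla_k\ric_{ij},\\
\scal^3,\quad\scal|\ric|^2,\quad\scal|R|^2,\quad\Tr(\Ric^3),\quad
(*):=\ric_{ik}\ric_{jl}R_{ijkl},\\
(**):=\ric_{ij}R_{ipqr}R_{jpqr},\quad
\hat R:=R_{ijkl}R_{klpq}R_{pqij},\quad
\rcirc:=R_{ikjl}R_{kplq}R_{piqj}.
\end{gathered}
\end{equation}
For metrics $g,g'$ on a closed manifold and a curvature invariant~$I$, let
\[
D_{g,g'}(I):=\textstyle\int I(g)\,d\vol_g-\int I(g')\,d\vol_{g'}.
\]
If the metrics are isospectral, then $a_0,a_1,a_2$ give, for $D=D_{g,g'}$,
\begin{equation}\label{eq:heat}
D(1)=D(\scal)=0,\qquad D(|R|^2)=D(|\ric|^2)-\tfrac52D(\scal^2).
\end{equation}

\section{Isospectral metrics on $S^3\times T^4$}\label{sec:example}
\noindent
We identify $\C$ with euclidean $\R^2$. Let $S^3\subset\C^2$ be the unit sphere and $T^2=\C/2\pi\Z[\mathrm i]$. Points of $S^3\times T^2\times T^2$ are written $(p,w,z)$, with $p=(x,y)$.

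\begin{definition}
For real $a,b$ with $a^2+b^2=1$ and for $p=(x,y)\in\C^2$, let $Q_p$ be the real linear map $w\mapsto axw+b\bar y\bar w$ of~$\C$. Put
\[
g_{a,b}:=g_{S^3}+|dw|^2+|dz+Q_p(dw)|^2.
\]
\end{definition}

All these metrics have the volume element of the product metric. Let $V$ be their common volume.

\begin{proposition}\label{prop:isosp}
The metrics $g_{a,b}$ are mutually isospectral.
\end{proposition}

\begin{proof}
Let $(Q_{\alpha k})$ be the real matrix of~$Q_p$. The Laplacian is
\[
\Delta_{S^3}-\textstyle\sum_k(\partial_{w_k}-Q_{\alpha k}\partial_{z_\alpha})^2-\sum_\alpha\partial_{z_\alpha}^2 .
\]
On the Fourier component $\varphi(p)e^{\mathrm i\<\nu,w\>+\mathrm i\<\mu,z\>}$, where $\mu,\nu\in\Z[\mathrm i]$, it acts as
\begin{equation}\label{eq:mode}
\Delta_{S^3}+|\nu-Q_p^T\mu|^2+|\mu|^2,\qquad Q_p^T\mu=a\bar x\mu+b\bar y\bar\mu .
\end{equation}
For $\mu=0$ this does not depend on $(a,b)$. For $\mu\ne0$ put $\zeta=\mu/\bar\mu$, so that $Q_p^T\mu=\overline{(ax+b\zeta y)}\,\mu$. The unitary map $(x,y)\mapsto(ax+b\zeta y,\,-bx+a\zeta y)$ of~$S^3$ then conjugates \eqref{eq:mode} to the corresponding operator for $(a,b)=(1,0)$.
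\end{proof}

\begin{lemma}\label{lem:ricci}
With $c:=a^2b^2$ and $h:=a^2|x|^2+b^2|y|^2$, the metric $g_{a,b}$ has
\[
\scal=4+h,\qquad|\ric|^2=10-2c+7h+2h^2+4c|xy|^2.
\]
\end{lemma}

\begin{proof}
Consider a metric $g_B+\sum_\alpha(dz_\alpha+\lambda_\alpha)^2$, where the $\lambda_\alpha$ are $1$-forms on a base~$B$, and let $F^\alpha=d\lambda_\alpha$. With $s,t,u$ denoting horizontal indices, O'Neill's formulas \cite[9.36]{Be} read
\[
\ric_{st}=\ric^B_{st}-\tfrac12F^\alpha_{su}F^\alpha_{tu},\qquad
\ric_{s\alpha}=\tfrac12\nabla^B_tF^\alpha_{st},\qquad
\ric_{\alpha\beta}=\tfrac14F^\alpha_{st}F^\beta_{st}.
\]
Here $B=S^3\times T^2$ and $F^\alpha=dQ_{\alpha k}\wedge dw_k$. Write $Q=Q_p$, and let $e_1,e_2,e_3$ be an orthonormal basis of $T_pS^3$. Since $Q$ is linear in~$p$, we have $dQ(e_i)=Q_{e_i}$ and $\Delta_{S^3}Q=3Q$. As $e$ runs through the standard real basis of~$\C^2$, and hence through any orthonormal basis, both $Q_e^TQ_e$ and $Q_eQ_e^T$ sum to $2\,\Id$. So
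\[
\textstyle\sum_iQ_{e_i}^TQ_{e_i}=2\,\Id-Q^TQ,\qquad\sum_iQ_{e_i}Q_{e_i}^T=2\,\Id-QQ^T.
\]
The singular values of $Q$ are $\bigl|a|x|\pm b|y|\bigr|$; in particular $|Q|^2=2h$, for every $p\in\C^2$. It follows that $\ric$ is the orthogonal sum of
\[
2g_{S^3}-a^2|dx|^2-b^2|dy|^2\quad\text{on }T_pS^3\qquad\text{and}\qquad
\begin{pmatrix}\frac12Q^TQ-\Id&\frac32Q^T\\[2pt]\frac32Q&\Id-\frac12QQ^T\end{pmatrix}.
\]
The first block has trace $6-(2-h)$. For $xy\neq0$ it has the eigenvectors $(\mathrm ix,0)$ and $(0,\mathrm iy)$, so its eigenvalues are $2-a^2$, $2-b^2$ and $1+h$. The second block is traceless, and $\frac12Q^TQ$ has the eigenvalues $\frac h2\pm ab|xy|$. Hence $\scal=4+h$ and
\[
|\ric|^2=(2-a^2)^2+(2-b^2)^2+(1+h)^2+\bigl((2-h)^2+4c|xy|^2\bigr)+9h,
\]
which is the stated expression.
\end{proof}

\begin{corollary}\label{cor:four}
For $g:=g_{1,0}$, $g':=g_{1/\sqrt2,\,1/\sqrt2}$ and $D=D_{g,g'}$,
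\[
\bigl(D(\scal^2),\,D(|\ric|^2),\,D(|R|^2)\bigr)=\tfrac V{24}\,(2,\,12,\,7).
\]
\end{corollary}

\begin{proof}
On $S^3$, the function $|x|^2=1-|y|^2$ is uniformly distributed in $[0,1]$. So $h$, $h^2$, $|xy|^2$ have the mean values $\frac12$, $\frac13(1-c)$, $\frac16$. By Lemma~\ref{lem:ricci}, the mean values of $\scal^2$ and $|\ric|^2$ are $\frac13(61-c)$ and $\frac{85}6-2c$. Comparing $c=0$ with $c=\frac14$ gives the first two entries. The third follows from~\eqref{eq:heat}.
\end{proof}

\section{Curvature invariants of warped products}\label{sec:warp}
\noindent
Let $f$ be a smooth positive function on $S^1=\R/2\pi\Z$. For a metric $g$ on a closed $n$-manifold~$M$, let $\tilde g:=dt^2+f(t)^2g$ on $S^1\times M$.

\begin{lemma}[cf.~\cite{Ej}]\label{lem:warp}
If $g$ and $g'$ are isospectral, then so are $\tilde g$ and~$\tilde g'$.
\end{lemma}

\begin{proof}
We have $\Delta_{\tilde g}=-\partial_t^2-n(f'/f)\partial_t+f^{-2}\Delta_g$. An eigenbasis of $\Delta_g$ splits this into operators on $S^1$ which depend only on $n$, $f$ and the eigenvalues of~$\Delta_g$.
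\end{proof}

\begin{definition}\label{def:flat}
To each invariant $I$ in~\eqref{eq:twelve} we assign a fourth order invariant $I^\flat$ by the following table. The last column is obtained from $I^\flat$ by putting $n=7$ and replacing $\scal^2$, $|\ric|^2$, $|R|^2$ by $2$, $12$,~$7$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|r}
I&I^\flat&\\ \hline
|\nabla\scal|^2&4\,\scal^2&8\\
|\nabla\ric|^2&6|\ric|^2&72\\
|\nabla R|^2&8|R|^2&56\\
\threestar&5|\ric|^2&60\\ \hline
\scal^3&3n(n-9)\,\scal^2&-84\\
\scal|\ric|^2&n(n-9)|\ric|^2-8\,\scal^2&-184\\
\scal|R|^2&n(n-9)|R|^2-4\,\scal^2&-106\\
\Tr(\Ric^3)&-12|\ric|^2&-144\\
(*)&-\scal^2-7|\ric|^2&-86\\
(**)&-4|\ric|^2-4|R|^2&-76\\
\hat R&-6|R|^2&-42\\
\rcirc&-3|\ric|^2+\frac32|R|^2&-51/2
\end{array}
\]
\end{definition}

\begin{proposition}\label{prop:reduce}
Let $g,g'$ be isospectral metrics on~$M$. For each $I$ in~\eqref{eq:twelve},
\[
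D_{\tilde g,\tilde g'}(I)=D_{g,g'}(I)\int_{S^1}f^{n-6}\,dt+D_{g,g'}(I^\flat)\int_{S^1}f^{n-6}f'^2\,dt .
\]
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be a local orthonormal frame for~$g$. For $\tilde g$ we use the frame $\tilde e_0=\partial_t$, $\tilde e_i=e_i/f$; Latin indices run from $1$ to~$n$. Put $u=f'^2$ and $v=ff''$. By the warped product formulas \cite[\S7]{BO}, the frame is parallel along~$\partial_t$,
\[
\tilde\nabla_i\tilde e_0=(f'/f)\tilde e_i,\qquad
\tilde\nabla_i\tilde e_j=f^{-2}\nabla_{e_i}e_j-(f'/f)\delta_{ij}\tilde e_0,
\]
and
\begin{equation}\label{eq:curv}
\begin{aligned}
f^2\tilde R_{ijkl}&=R_{ijkl}-uG_{ijkl},&\tilde R_{0jkl}&=0,&f^2\tilde R_{0j0l}&=-v\delta_{jl},\\
f^2\,\widetilde\ric_{ij}&=\ric_{ij}-((n-1)u+v)\delta_{ij},&\widetilde\ric_{0j}&=0,&f^2\,\widetilde\ric_{00}&=-nv,\\
f^2\,\widetilde\scal&=\scal-n(n-1)u-2nv.
\end{aligned}
\end{equation}
Let $H$ be one of the tensors $\scal$, $\ric$, $R$, of rank $d=0,2,4$. Differentiating \eqref{eq:curv} gives
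\begin{equation}\label{eq:deriv}
\begin{aligned}
f^3\,\tilde\nabla_i\tilde H_{j_1\dots j_d}&=\nabla_iH_{j_1\dots j_d},\\
f^3\,\tilde\nabla_0\tilde H_{j_1\dots j_d}&\approx-2f'H_{j_1\dots j_d},\\
f^3\,\tilde\nabla_i\tilde H_{j_1\dots0\dots j_d}&\approx-f'H_{j_1\dots i\dots j_d},
\end{aligned}
\end{equation}
and all components with two or more zero indices are $\approx0$. Here $\approx$ means equality up to products of Kronecker symbols with functions of~$t$ that depend only on $n$ and~$f$.

Consequently $f^6I(\tilde g)$ is a linear combination of curvature invariants of~$g$ of orders six, four, two and zero, whose coefficients are functions of $t$ independent of~$g$. It is to be integrated against $f^{n-6}dt\,d\vol_g$. The part of order six is $I(g)$, which gives the first term of the assertion. The parts of orders two and zero are multiples of $\scal$ and~$1$, so they cancel in the difference by~\eqref{eq:heat}. It remains to find the part of order four.

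\emph{The four invariants containing $\nabla$.} By \eqref{eq:deriv}, the fourth order part of $f^6|\tilde\nabla\tilde H|^2$ is $(4+d)u|H|^2$. In $\threestar$, setting one of the three summation indices to zero gives $(2+1+2)u|\ric|^2$. This proves the first four rows of the table.

\emph{The eight cubic invariants.} A summation index equal to zero occurs in two of the three factors, and by \eqref{eq:curv} neither of these involves the curvature of~$g$. Such summands have order at most two. So the fourth order part arises from $I(g)$ by replacing one factor at a time by its correction term in the first column of~\eqref{eq:curv}. This is linear in $u$ and~$v$. Integration by parts gives $\int f^{n-6}v\,dt=(5-n)\int f^{n-6}u\,dt$, so we may replace $v$ by $(5-n)u$. The coefficient of $u$ is therefore obtained from $I$ by the Leibniz rule with
\[
R_{ijkl}\mapsto-G_{ijkl},\qquad\ric_{ij}\mapsto-4\delta_{ij},\qquad\scal\mapsto n(n-9).
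\]
The last eight rows of the table now follow from the contractions
\begin{gather*}
G_{ijkl}R_{klpq}=2R_{ijpq},\qquad G_{ipqr}R_{jpqr}=2\,\ric_{ij},\qquad
\ric_{ik}\ric_{jl}G_{ijkl}=\scal^2-|\ric|^2,\\
G_{ikjl}R_{kplq}R_{piqj}=|\ric|^2-R_{jpiq}R_{jqip}=|\ric|^2-\tfrac12|R|^2.
\end{gather*}
For the last equality, square the Bianchi identity $R_{jpiq}-R_{jqip}=R_{jipq}$ and sum.
\end{proof}

\begin{theorem}\label{thm:main}
There are two metrics on $S^3\times T^5$, joined by a path of isospectral metrics, which differ in the integral of each of the twelve invariants~\eqref{eq:twelve}. In particular, none of these integrals is audible.
\end{theorem}

\begin{proof}
Let $f(t)=2+\sin\kappa t$ with $\kappa\in\N$. The metrics $\tilde g_{a,b}$ are isospectral by Proposition~\ref{prop:isosp} and Lemma~\ref{lem:warp}. For the pair $g,g'$ of Corollary~\ref{cor:four}, Proposition~\ref{prop:reduce} with $n=7$ gives
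\[
D_{\tilde g,\tilde g'}(I)=4\pi\,D_{g,g'}(I)+2\pi\kappa^2\,D_{g,g'}(I^\flat).
\]
By that corollary, $D_{g,g'}(I^\flat)$ is $V/24$ times the entry in the last column of the table, and no entry is zero. So all twelve differences are nonzero once $\kappa$ is large.
\end{proof}

\begin{remark}
Sakai's formula was not used above, and it provides a check on the table. Extended linearly, $I\mapsto I^\flat$ sends the integrand in~\eqref{eq:sakai} to $21(n^2-9n-4)(5\,\scal^2-2|\ric|^2+2|R|^2)$, a multiple of the integrand of~$a_2$.
\end{remark}

\section{Nilmanifolds of Heisenberg type}\label{sec:heis}
\noindent
Let $\vv=\R^m$ and $\z=\R^r$, the latter with standard basis $Z_1,\dots,Z_r$. A tuple $j=(j_1,\dots,j_r)\in\so(m)^r$ makes $\vv\oplus\z$ a metric Lie algebra with $\z$ central and $[X,Y]=\sum_\alpha\<j_\alpha X,Y\>Z_\alpha$ for $X,Y\in\vv$. Let $G(j)$ be the corresponding simply connected group with its left invariant metric. Tuples in the same orbit of $\Or(m)\times\Or(r)$ are called \emph{equivalent}; they give isometric groups. The Christoffel symbols in a left invariant frame are linear in~$j$. Hence a curvature invariant of order $q$ is an $\Or(m)\times\Or(r)$-invariant polynomial on $\so(m)^r$, homogeneous of degree~$q$.

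The tuple $j$, the group $G(j)$ and its compact quotients $N=\Gamma\backslash G(j)$ are of \emph{Heisenberg type} if $j_\alpha j_\beta+j_\beta j_\alpha=-2\delta_{\alpha\beta}\Id$. In this case we put
\[
\tau:=\Tr(j_1\cdots j_r).
\]

\begin{remark}\label{rem:standard}
We need three standard facts.

(i) For $j$ of Heisenberg type, $\vv$ is a Clifford module. A nonzero submodule has dimension at least $r+1$, since $X,j_1X,\dots,j_rX$ are orthogonal. If $r\not\equiv3\pmod4$, there is only one simple module. If $r\equiv3\pmod4$, there are two, $\m_\pm$, on which $j_1\cdots j_r=\pm\Id$ and which are interchanged by $j\mapsto-j$; see \cite[I.5]{LM}. By polar decomposition, isomorphic modules are orthogonally isomorphic. So $j$ is determined up to equivalence by $(m,r)$ in the first case, and by $(m,r,\tau^2)$ in the second.

(ii) For $X,Y,U,W\in\vv$, the curvature of $G(j)$ is given by (see \cite[\S2]{Eb})
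\begin{align*}
-4\<R(X,U)Y,W\>&=\<j_\alpha X,Y\>\<j_\alpha U,W\>-\<j_\alpha X,W\>\<j_\alpha U,Y\>
+2\<j_\alpha X,U\>\<j_\alpha Y,W\>,\\
-4\<R(Z_\alpha,Z_\beta)X,Y\>&=\<[j_\alpha,j_\beta]X,Y\>,\qquad
-4\<R(X,Z_\alpha)Y,Z_\beta\>=\<j_\alpha j_\beta X,Y\>.
\end{align*}
Components with zero, one or three arguments in $\vv$ vanish. For Heisenberg type, $\Ric$ equals $-\frac r2$ on $\vv$ and $\frac m4$ on~$\z$, so that $\scal=-\frac{mr}4$.

(iii) On every closed manifold, the Lichnerowicz formula for $\Delta|R|^2$ (\cite{Li}; see also \cite[\S2]{GV}) integrates to
\begin{equation}\label{eq:lich}
\textstyle\int\bigl(|\nabla R|^2-4|\nabla\ric|^2+4\threestar+2(**)-\hat R-4\rcirc\bigr)=0.
\end{equation}
\end{remark}

The next lemma combines the trace argument of \cite[\S5]{AS} with classical invariant theory.

\begin{lemma}\label{lem:poly}
An $\Or(m)\times\Or(r)$-invariant polynomial on $\so(m)^r$ of degree less than $2r$ is constant on the tuples of Heisenberg type.
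\end{lemma}

\begin{proof}
The polynomial invariants of matrices under simultaneous orthogonal conjugation are generated by the traces of words in the matrices and their transposes \cite[Theorem~7.1]{Pr}. So our polynomial is a combination of products of traces of words in the~$j_\alpha$, each product having total length less than~$2r$.

For Heisenberg type, a word reduces to $\pm\prod_{\alpha\in S}j_\alpha$, where the sign and the set $S$ depend only on the word. If $0<|S|<r$, this product is traceless, because it anticommutes with some~$j_\beta$: take $\beta\in S$ if $|S|$ is even and $\beta\notin S$ otherwise. Thus each trace is $0$, $\pm m$ or $\pm\tau$, and the last case requires length at least~$r$. The polynomial therefore equals $c_0+c_1\tau$ with $c_0,c_1$ independent of~$j$. By invariance under $j_1\mapsto-j_1$ it also equals $c_0-c_1\tau$, and hence~$c_0$.
\end{proof}

Let $j$ be of Heisenberg type, and let $K$ be $-4$ times the curvature operator on $\Lambda^2(\vv\oplus\z)$. Identify $\Lambda^2\vv$ with $\so(m)$ by $\<A,X\wedge Y\>=\<AX,Y\>$, so that $\<A,A'\>=-\frac12\Tr(AA')$. Let $P$ be the orthogonal projection of $\so(m)$ onto $\E:=\operatorname{span}\{j_\alpha\}$; thus $mP=2\sum_\alpha\<\,\cdot\,,j_\alpha\>j_\alpha$. The formulas in Remark~\ref{rem:standard}(ii) say that
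\[
K=\begin{pmatrix}\Phi+mP&L&0\\L^T&0&0\\0&0&C\end{pmatrix}
\quad\text{on}\quad\Lambda^2\vv\oplus\Lambda^2\z\oplus(\vv\wedge\z),
\]
where
\[
\Phi=\textstyle\sum_\alpha\Lambda^2j_\alpha,\qquad
L(Z_\alpha\wedge Z_\beta)=[j_\alpha,j_\beta],\qquad
C(X\wedge Z_\alpha)=\sum_\beta j_\alpha j_\beta X\wedge Z_\beta.
\]
On $\so(m)$ we have $\Phi(A)=\sum_\alpha j_\alpha Aj_\alpha^{-1}$, so $\Phi=2-r$ on~$\E$. This way of writing the first block is taken from~\cite{AS}. Spectra of curvature operators were used earlier by Z.~Szab\'o to distinguish isospectral metrics; see~\cite{Sz}.

\begin{lemma}\label{lem:rhat}
For Heisenberg type with $r=3$, the number $\hat R+\frac{21}8\tau^2$ depends only on~$m$.
\end{lemma}

\begin{proof}
Write $\doteq$ for equality up to a function of~$m$. We have
\[
-8\hat R=\Tr(K^3)=\Tr\bigl((\Phi+mP)^3\bigr)+3\Tr\bigl(L^T(\Phi+mP)L\bigr)+\Tr(C^3).
\]
Let $J$ run through the $27$ words $j_\alpha j_\beta j_\gamma$. Each has $J^2=\pm\Id$, with a sign independent of~$j$. Six of them have trace $\pm\tau$, and the others are traceless. Hence $\Tr(C^3)=\sum_J\Tr(J^2)\doteq0$. Since $\Phi P=P\Phi=-P$,
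\[
\Tr\bigl((\Phi+mP)^3\bigr)\doteq\Tr(\Phi^3)=\textstyle\sum_J\Tr(\Lambda^2J)
=\frac12\sum_J\bigl((\Tr J)^2-\Tr(J^2)\bigr)\doteq3\tau^2.
\]
Finally, $L(Z_\alpha\wedge Z_\beta)=2j_\alpha j_\beta$ for $\alpha<\beta$. So $\Phi L=-L$ and $\Tr(L^T\Phi L)=-6m$, while
\[
\Tr(L^TmPL)=2\textstyle\sum_{\alpha<\beta}\sum_\gamma(\Tr(j_\alpha j_\beta j_\gamma))^2=6\tau^2.
\]
Altogether $-8\hat R\doteq3\tau^2+18\tau^2$.
\end{proof}

\begin{theorem}\label{thm:heis}
Let $N,N'$ be isospectral nilmanifolds of Heisenberg type. Then $(m,r)=(m',r')$, and the following hold.
\begin{itemize}
\item[(i)] $N$ and $N'$ agree in every curvature invariant of order less than~$2r$.
\item[(ii)] If $r\ne3$, they agree in every curvature invariant of order at most twelve.
\item[(iii)] If $r=3$, their values of $\hat R$, $|\nabla R|^2$, $\rcirc$ differ by $-\frac{21}8$, $-9$, $-\frac{51}{32}$ times $\tau^2-\tau'^2$, respectively. Each of these differences vanishes if and only if $N$ and $N'$ are locally isometric.
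\end{itemize}
\end{theorem}

\begin{proof}
The dimension $m+r$, the volume and the constant $\scal=-mr/4$ agree. Since $m>r$ and $m'>r'$, we get $(m,r)=(m',r')$. Lemma~\ref{lem:poly} now gives~(i). If $r\neq3$, then either $r\ge7$ or the manifolds are locally isometric by Remark~\ref{rem:standard}(i). This gives~(ii).

Let $r=3$. The nine invariants in \eqref{eq:twelve} other than $\hat R$, $|\nabla R|^2$, $\rcirc$ all involve $\ric$ or $\scal$. Replace these by the fixed left invariant tensor with eigenvalues $-\frac32$ on~$\vv$ and $\frac m4$ on~$\z$, and by its trace. This produces invariant polynomials in $j$ of degree at most four, with unchanged values on tuples of Heisenberg type. By Lemma~\ref{lem:poly}, $N$ and $N'$ agree in all nine.

Let $\delta$ denote the value on $N$ minus the value on~$N'$. The equality of the heat invariants \eqref{eq:sakai} and the identity \eqref{eq:lich} now reduce to
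\[
7\,\delta|\nabla R|^2=24\,\delta\hat R,\qquad4\,\delta\rcirc=\delta|\nabla R|^2-\delta\hat R.
\]
Together with Lemma~\ref{lem:rhat}, this gives the three constants. If one of the differences vanishes, then $\tau^2=\tau'^2$, and $N,N'$ are locally isometric by Remark~\ref{rem:standard}(i). The converse is clear.
\end{proof}

Recall that locally homogeneous manifolds are \emph{curvature equivalent} if some linear isometry of tangent spaces carries one curvature tensor to the other.

\begin{proposition}\label{prop:curveq}
Curvature equivalent groups of Heisenberg type are isometric. For each $k\in\N$, there are two such groups which agree in all curvature invariants of order at most~$2k$ and are not curvature equivalent.
\end{proposition}

\begin{proof}
A curvature equivalence $F$ preserves the negative and positive eigenspaces $\vv$ and $\z$ of~$\Ric$. So $(m,r)=(m',r')$, and $F$ intertwines $\Phi+mP$ and $\Phi'+mP'$. We claim that $j$ and $j'$ are equivalent. If $\vv$ is simple, this follows from Remark~\ref{rem:standard}(i). Otherwise $m\ge2r+2$. Then the eigenvalue $m+2-r$ of $\Phi+mP$ on $\E$ exceeds all its eigenvalues on $\E^\perp$, which are at most $\|\Phi\|\le r$. Hence $F\E F^{-1}=\E'$. The $Fj_\alpha F^{-1}$ and the $j'_\alpha$ are orthogonal bases of $\E'$ with vectors of equal length, so they differ by an element of~$\Or(r)$. This proves the claim and the first statement.

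For the second, choose $r>k$ with $r\equiv3\pmod4$, and take the modules $\m_+\oplus\m_+$ and $\m_+\oplus\m_-$. Their invariants of order at most $2k$ agree by Lemma~\ref{lem:poly}. They have $\tau=m$ and $\tau=0$, whereas $\Or(m)\times\Or(r)$ changes $\tau$ only by the determinant of the second factor. By the claim, they are not curvature equivalent.
\end{proof}

\end{document}
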